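\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}

\title[On abundance for foliations]{On abundance for foliations on varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove abundance for log canonical foliated pairs of any rank on projective varieties of maximal Albanese dimension, and we describe their Iitaka fibrations. We also show that abundance can fail when the Albanese map has one-dimensional fibres.
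\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the Minimal Model Program carries over to foliations, but abundance does not: the Kodaira dimension $\kappa$ of the canonical divisor of a foliation can be smaller than its numerical dimension $\kappa_\sigma$. The abundance problem for foliations is to determine when the two agree. For canonical foliations on surfaces, the only exceptions are the Hilbert modular foliations \cite{McQ08,Bru15}. In higher dimension there are positive results when the canonical divisor is numerically trivial (see \cite{LPT18,Dru21} for co-rank one and \cite{CS25} for rank one), and when the leaves are algebraic (see \cite{LX25}, which reduces this case to the classical abundance conjecture).

\medskip

We solve the problem for varieties of maximal Albanese dimension, with no restriction on the dimension, the rank, the numerical dimension or the leaves (see \cite{Uen75,Kaw81,Fuj13,Hu16} for the absolute case $T_{\cF}=T_X$):

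\begin{theorem}[cf. Theorem \ref{t_abundance}]\label{t_main1}
Let $X$ be a normal projective variety of maximal Albanese dimension and let $(\cF,\Delta)$ be a log canonical foliated pair on $X$, of any rank.

Then $\kappa(K_{\cF}+\Delta)=\kappa_\sigma(K_{\cF}+\Delta)\ge 0$.
\end{theorem}

Theorem \ref{t_abundance} is more general. It allows maps to semi-abelian varieties, and they need only be generically finite on the Zariski closure of a very general leaf. The conclusion cannot be improved to semi-ampleness, even if $K_{\cF}+\Delta$ is nef and big. Indeed, Keel's example \cite{Kee99} is of this form, with $X$ the square of a curve, $\cF$ induced by a projection and $\Delta$ the diagonal.

The proof also extends the structure theorems of Ueno and Kawamata \cite{Uen75,Kaw81} to foliations (see \cite{Bru10,LBP16} for the structure of co-rank one foliations and of smooth foliations on complex tori):

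\begin{theorem}[= Corollary \ref{c_dense}]\label{t_main2}
Let $X$ and $(\cF,\Delta)$ be as in Theorem \ref{t_main1}. Assume that every rational first integral of $\cF$ is constant.

Then a very general fibre of the Iitaka fibration of $K_{\cF}+\Delta$ is birational to an abelian variety, and $\kappa(K_{\cF}+\Delta)\ge\kappa(X)$. In particular, $K_{\cF}+\Delta$ is big if $X$ is of general type. If $\kappa(K_{\cF}+\Delta)=0$, then $\cF$ is birational to a linear foliation on an abelian variety.
\end{theorem}

Finally, the assumption on the Albanese dimension is optimal:

\begin{theorem}\label{t_main3}
Let $n\ge 4$.

Then there exist a smooth projective variety $X$ of dimension $n$, whose Albanese image has dimension $n-1$, and a canonical foliation $\cF$ of rank one on $X$ such that $K_{\cF}$ is nef, $\kappa(K_{\cF})=0$ and $\kappa_\sigma(K_{\cF})=1$.
\end{theorem}

We use neither a foliated Minimal Model Program nor reduction of singularities of foliations. Restricting one-forms from the Albanese variety to $\cF$ gives an effective divisor $R\sim_{\QQ}K_{\cF}+\Delta$, as in \cite[proof of Theorem 4.1, Case 2.a]{CS25} for rank one. The fibres of the Iitaka fibration are covers of subvarieties of the Albanese variety, and along the leaves these subvarieties move by translations. The main point, Proposition \ref{p_fixed}, is that the branch divisors must move by the same translations. Otherwise, the positivity of the universal stable curve would produce too many sections. This forces $R$ to be exceptional on the general fibre.

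\section{Preliminary Results}

\subsection{Notations}
All varieties are irreducible and defined over $\CC$. A map is called {\bf generically finite} if it is generically finite onto its image. A prime divisor $E$ is {\bf exceptional} for such a morphism $f$ if $\dim f(E)<\dim E$. A variety has {\bf maximal Albanese dimension} if it admits a generically finite rational map to an abelian variety.

A {\bf foliation} $\cF$ on a normal variety $X$ is a non-zero saturated subsheaf $T_{\cF}\subset T_X$ closed under the Lie bracket, and $K_{\cF}$ is a divisor associated to $(\det T_{\cF})^*$. For a prime divisor $E$ on or over $X$, we set $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. A {\bf foliated pair} $(\cF,\Delta)$ consists of a foliation and an effective $\QQ$-divisor for which $K_{\cF}+\Delta$ is $\QQ$-Cartier. It is {\bf log canonical} (resp. {\bf canonical}) if every such $E$ has discrepancy at least $-\epsilon(E)$ (resp. $0$); see \cite[\S 3.1]{CS26}. In particular, the components of $\Delta$ are then non-invariant and have coefficient at most one. A {\bf rational first integral} of $\cF$ is a rational function annihilated by $T_{\cF}$. These functions form a subfield which is algebraically closed in $\CC(X)$.

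Let $D$ be a $\QQ$-Cartier divisor on a normal projective variety $X$. Its {\bf numerical dimension} $\kappa_\sigma(D)$ is the largest integer $k\ge0$ such that
\[
\limsup_m\, m^{-k}h^0(X,mD+H)>0
\]
for some Cartier divisor $H$, or $-\infty$ if there is none \cite[Chapter V]{Nak04}. Here $m$ runs over the multiples of a fixed sufficiently divisible integer. We always have $\kappa(D)\le\kappa_\sigma(D)$.

We use Iitaka's theorem \cite[Theorem 2.1.33]{Laz04} in the following form. Let $R$ be an effective $\QQ$-divisor on a smooth projective variety $X$, with Iitaka fibration $\phi\colon X\dashrightarrow B$. Then $\CC(B)$ is the fraction field of $H^0(X\setminus\Supp R,\cO_X)$, and it is algebraically closed in $\CC(X)$. If $\phi$ is a morphism, then $\kappa(R|_{X_b})=0$ for very general $b\in B$.

\subsection{Logarithmic derivations}
We identify rational vector fields on a variety with $\CC$-derivations of its function field $L$. They extend uniquely to finite extensions of $L$. A derivation $\partial$ is {\bf logarithmic} along a divisorial valuation $w$ of $L$ if
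\[
w(\partial f)\ge w(f)\qquad\text{for all } f\in L.
\]
If $w=\ord_E$ for a prime divisor $E$ on a normal model, this means that $\partial$ is regular and tangent to $E$ at the generic point of $E$.

\begin{lemma}\label{l_finite}
Let $L_0\subset L$ be a finite extension of function fields, let $w$ be a divisorial valuation of $L$ and let $\partial$ be a derivation of $L$. Assume that $w(\partial f)\ge w(f)$ for all $f\in L_0$.

Then $\partial$ is logarithmic along $w$.
\end{lemma}

\begin{proof}
Write $w=\ord_E$. Since the extension is finite, there are $f_1,\dots,f_n\in L_0^*$ such that $w(f_1)>0$ and $f_2,\dots,f_n$ are units along $E$ which restrict to a transcendence basis of $\CC(E)$. The forms $df_j/f_j$ are a basis of $\Omega^1(\log E)$ at the generic point of $E$, and by assumption their values on $\partial$ are regular there.
\end{proof}

The next lemma uses the classical Wronskian argument of differential algebra (cf. \cite[Chapter II]{Kol73}).

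\begin{lemma}\label{l_wronskian}
Let $\partial$ be a derivation of a function field $L$, and let $K,K'\subset L$ be subfields containing $\CC$ such that $L$ is finite over $KK'$. Assume that $\partial K'=0$, that $\partial K\subset K$ and that the kernel of $\partial|_K$ is $\CC$.

Then the following hold.
\begin{enumerate}
\item $K$ and $K'$ are linearly disjoint over $\CC$. Hence every derivation $\eta$ of $K$ extends uniquely to a derivation $\tilde\eta$ of $L$ with $\tilde\eta K'=0$.
\item If $w$ is a divisorial valuation of $L$ which is trivial on $K$, and $\partial$ is logarithmic along $w$, then so is every $\tilde\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\sum_{i=1}^m f_ik_i$, where $f_i\in K'$ and the $k_i\in K$ are linearly independent over $\CC$. Since $\CC$ is the field of constants of $K$, the Wronskian matrix $(\partial^{j-1}k_i)_{1\le i,j\le m}$ is invertible over $K$. As $\partial^jF=\sum f_i\partial^jk_i$, each $f_i$ is a $K$-linear combination of $F,\partial F,\dots,\partial^{m-1}F$. Taking $F=0$ proves (1).

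In the situation of (2), we obtain $w(f_i)\ge w(F)$ for all $i$, and so
\[
w(\tilde\eta F)=w\Big(\sum f_i\,\eta k_i\Big)\ge w(F).
\]
This inequality passes to quotients, so it holds on $KK'$. We conclude by Lemma \ref{l_finite}.
\end{proof}

\begin{lemma}\label{l_stable}
Let $\cC\to M$ be a family of stable pointed curves over a smooth projective variety, with smooth general fibre. Let $\Theta$ be the sum of the marked sections and let $\omega=\omega_{\cC/M}(\Theta)$.

Then the following hold.
\begin{enumerate}
\item If the moduli map of the family is not constant, then $\kappa(\omega)\ge2$.
\item Let $\partial$ be a derivation of $\CC(\cC)$ which annihilates $\CC(M)$ and is logarithmic along a divisorial valuation $w$. Then $w(s(\partial^{\otimes m}))\ge0$ for all $m>0$ and $s\in H^0(\cC,\omega^{\otimes m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After an alteration of $M$, the family is the pull-back, by a surjective morphism, of a family $\cC'\to M'$ over a smooth projective base of positive dimension whose moduli map is generically finite. For a stable family of maximal variation with log canonical general fibre, the relative log canonical divisor is big on the total space \cite[Proposition 2.15]{PX17}. Thus $\kappa(\omega)=\dim\cC'\ge2$.

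(2) \'Etale locally on $\cC$, the sheaf $\omega$ is generated by $dx/x$ for some regular function $x$. At a smooth unmarked point we take a relative coordinate which does not vanish, at a marked point an equation of the section, and at a node one of the coordinates in a local equation $xy=u$. Choose such an \'etale neighbourhood of the centre of $w$, and extend $w$ to a valuation with a centre on it. By Lemma \ref{l_finite}, we have $w(\partial x/x)\ge0$. Since $s(\partial^{\otimes m})$ is a regular function times $(\partial x/x)^m$, the claim follows.
\end{proof}

\subsection{Families of generically finite maps}

\begin{lemma}\label{l_curve}
Let $\pi\colon X\to T$ be a smooth projective morphism with connected fibres onto a smooth curve. Let $g\colon X\to W$ be a morphism to a projective variety such that $(g,\pi)\colon X\to W\times T$ is surjective and generically finite. Let $\partial\ne0$ be a rational vector field on $X$ which annihilates $\CC(W)$ and is regular outside a reduced divisor $R$. Assume that some component $E$ of $R$ dominates both $W$ and $T$.

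Then $\kappa(R|_{X_t})>0$ for general $t\in T$.
\end{lemma}

\begin{proof}
Let $\overline T$ be the smooth compactification of $T$, and let $\Sigma\subset\overline T$ be a finite set of at least three points which contains $\overline T\setminus T$. Let $U=X\setminus(R\cup\pi^{-1}\Sigma)$. It is enough to find a regular function on $U$ which does not belong to $\CC(T)$.

Let $k$ be the algebraic closure of $\CC(W)$ in $L=\CC(X)$. Then $L$ is the function field of a smooth, projective, geometrically connected curve $C$ over $k$, and $\pi$ induces a non-constant morphism $C\to\overline T_k$. Every prime divisor of $X$ which dominates $W$ defines a closed point of $C$. We mark the point defined by $E$ and the points lying over $\Sigma$. By stable reduction (cf. \cite[\S 2.24]{dJ96}), there are a finite extension $k'$ of $k$ and a smooth projective variety $M$ with $\CC(M)=k'$ such that the marked curve $C_{k'}$ extends to a family $\cC\to M$ of stable pointed curves. The field $L'=\CC(\cC)$ is a finite extension of $L$.

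We claim that the moduli map is not constant. Otherwise, the general fibres are all isomorphic to one pointed curve. On each of them, $\pi$ induces a non-constant morphism from the complement of the marked points to the hyperbolic curve $\overline T\setminus\Sigma$. By the theorem of de Franchis, there are only finitely many such morphisms. Hence $\pi$ is constant on each marked section, which is impossible since $E$ dominates $T$.

Let $\omega$ be as in Lemma \ref{l_stable}. For $s\in H^0(\cC,\omega^{\otimes m})$, set $f_s=s(\partial^{\otimes m})\in L'$. Let $P$ be a prime divisor on $U$ and let $w$ be an extension of $\ord_P$ to $L'$. We show that $w(f_s)\ge0$. If $P$ dominates $W$, then $w$ corresponds to an unmarked point of $C_{k'}$ at which $\partial$ is regular, and the inequality is clear. If not, some $f\in\CC(W)$ vanishes along $P$ to order $e>0$. Write $f=ux^e$, where $x$ is a local equation of $P$ and $u$ is a unit. Then
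\[
0=\frac{\partial f}{f}=e\,\frac{\partial x}{x}+\frac{\partial u}{u}.
\]
Since $\partial$ is regular along $P$, it is therefore logarithmic along $P$. The inequality now follows from Lemma \ref{l_finite} and Lemma \ref{l_stable}(2).

It follows that every $f_s$ is integral over $H^0(U,\cO_U)$. By Lemma \ref{l_stable}(1), the quotients $f_s/f_{s'}=s/s'$ generate a field of transcendence degree at least two. Thus $H^0(U,\cO_U)\not\subset\CC(T)$.
\end{proof}

In our application, the curve $T$ is replaced by an integral curve of a vector field, which is usually transcendental. The following proposition covers this case, and both Theorem \ref{t_main1} and Theorem \ref{t_main2} rest on it.

\begin{proposition}\label{p_fixed}
Let $\pi\colon X\to S$ be a smooth projective morphism with connected fibres between smooth varieties. Let $g\colon X\to W$ be a morphism to a projective variety which is generically finite on every fibre of $\pi$. Let $\xi$ be a vector field on $S$, let $R$ be a reduced divisor on $X$, and let $\partial$ be a vector field on $X\setminus R$ such that
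\[
d\pi(\partial)=\xi\qquad\text{and}\qquad dg(\partial)=0.
\]
Assume that $\kappa(R|_{X_s})=0$ for very general $s\in S$.

Then $\partial$ is logarithmic along every component of $R$ which dominates $S$ and is not $(g,\pi)$-exceptional.
\end{proposition}

\begin{proof}
Suppose that $E$ is such a component and that $\partial f/f$ has a pole of order $k>0$ along $E$, for some $f\in\CC(X)^*$. After shrinking $S$, we may assume that $R$ contains no fibre of $\pi$, and that there are an open set $V\subset X$ and a regular function $x$ on $V$ such that
\begin{enumerate}
\item[(a)] $V\cap R$ is defined by $x=0$, and is smooth and surjective over $S$;
\item[(b)] $(g,\pi)$ is quasi-finite on $V\cap R$;
\item[(c)] $f$ is invertible on $V\setminus R$, and $x^k\partial f/f$ is invertible on $V$.
\end{enumerate}
Indeed, it suffices to take a small neighbourhood of the generic point of $E$. Note that $\xi$ has no zeros. If $\xi(s)=0$, then $\partial$ is tangent to $X_s$, so it vanishes on $X_s\setminus R$ because $g|_{X_s}$ is generically finite. This contradicts (c).

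Fix a countable union of proper closed subsets of $S$ outside which $\kappa(R|_{X_s})=0$, and call the points outside it {\it good}. If a subvariety of $S$ contains a good point, then its very general point is good. We restrict the family twice, in order to contradict Lemma \ref{l_curve}.

\medskip

{\bf Step 1: We may assume that $\xi$ has no non-constant rational first integral.}
Let $S'$ be the smooth locus of the Zariski closure of a connected analytic integral curve of $\xi$ through a good point. Then $S'$ is irreducible and $\xi$ is tangent to it. A rational function on $S'$ annihilated by $\xi$ is constant on a Zariski dense subset, so it is constant. The hypotheses of the proposition and (a)--(c) are preserved by restriction to $S'$, so we may assume that $S=S'$. We also replace $W$ by the normalisation of the closure of $g(X)$.

We now apply Lemma \ref{l_wronskian}(1) with $K=\CC(S)$ and $K'=\CC(W)$. It shows that the proper, generically finite morphism $(g,\pi)\colon X\to W\times S$ is surjective. Every vector field $\eta$ on $S$ has a unique rational lift $\tilde\eta$ to $X$ with $dg(\tilde\eta)=0$, and $\partial=\tilde\xi$.

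\medskip

{\bf Step 2: We may assume that every $\tilde\eta$ is regular outside $R$.}
Let $P\not\subset R$ be a prime divisor which dominates $S$. If $\partial$ is tangent to $P$, then $\tilde\eta$ is logarithmic along $P$ by Lemma \ref{l_wronskian}(2). Otherwise, the local flow of $\partial$ moves a general point of $P$ into the open set where $(g,\pi)$ is \'etale. This flow covers the flow of $(0,\xi)$ on $W\times S$, so $(g,\pi)$ is \'etale at the general point of $P$. In both cases $\tilde\eta$ is regular along $P$.

Thus, after shrinking $S$, there is a frame $\eta_1,\dots,\eta_d$ of $T_S$ such that $\tilde\eta_1,\dots,\tilde\eta_d$ are regular outside $R$.

\medskip

{\bf Step 3: Restriction to an algebraic curve.}
Let $s\in S$ be a good point. Choose a smooth affine curve $T\subset S$ through $s$ and a vector field $\eta=\sum c_j\eta_j|_T$ on $T$ with $\eta(s)=\xi(s)$. Then $\partial'=\sum c_j\tilde\eta_j|_{X_T}$ is a vector field on $X_T\setminus R$. It lifts $\eta$, it annihilates $\CC(W)$, and it agrees with $\partial$ along $X_s$.

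The function $\partial'f/f$ is regular on $V_T\setminus R$. By (c), its restriction to $V_s$ has a pole. Hence it has a pole along some component $E'$ of $R\cap X_T$ which meets $V$. By (a) and (b), the divisor $E'$ dominates $T$, and its image in $W\times T$ is a divisor.

If $E'$ did not dominate $W$, this image would be of the form $P\times T$. The vector field $(0,\eta)$ is logarithmic along $P\times T$, so $\partial'$ would be logarithmic along $E'$ by Lemma \ref{l_finite}, contrary to the choice of $E'$. Therefore $E'$ dominates $W$, and Lemma \ref{l_curve} gives $\kappa(R|_{X_t})>0$ for general $t\in T$. This is a contradiction, since a very general point of $T$ is good.
\end{proof}

\section{Abundance in maximal Albanese dimension}

Theorem \ref{t_main1} is a special case of the next result. Indeed, condition (2) below is vacuous if $A$ is an abelian variety.

\begin{theorem}\label{t_abundance}
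Let $(\cF,\Delta)$ be a log canonical foliated pair on a normal projective variety $X$. Let $h\colon X\dashrightarrow Y$ be the map to a smooth projective model of the field of rational first integrals of $\cF$, and let $a\colon X\dashrightarrow A$ be a rational map to a semi-abelian variety. Assume that
\begin{enumerate}
\item $(h,a)\colon X\dashrightarrow Y\times A$ is generically finite; and
\item every prime divisor on $X$ at whose generic point $a$ is not defined is either $\cF$-invariant or a component of $\lfloor\Delta\rfloor$.
\end{enumerate}

Then $\kappa(K_{\cF}+\Delta)=\kappa_\sigma(K_{\cF}+\Delta)\ge0$.
\end{theorem}

\begin{proof}
Let $\overline A$ be the standard compactification of $A$ as a $(\mathbb P^1)^l$-bundle over an abelian variety. The translations of $A$ extend to $\overline A$, and the invariant one-forms have at worst logarithmic poles along $\overline A\setminus A$.

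\medskip

{\bf Step 1: Choice of a model.}
Let $\mu\colon X_1\to X$ be a projective resolution on which $h$ and $a$ induce morphisms to $Y$ and $\overline A$. Let $\cF_1$ be the induced foliation and let $\Delta_1=\mu_*^{-1}\Delta+\sum\epsilon(E)E$, where $E$ runs over the $\mu$-exceptional divisors. Since $(\cF,\Delta)$ is log canonical, the divisor
\[
K_{\cF_1}+\Delta_1-\mu^*(K_{\cF}+\Delta)
\]
is effective and $\mu$-exceptional. Passing to $X_1$ therefore preserves the sections of all sufficiently divisible multiples, and does not decrease $\kappa_\sigma$. In particular, if $\kappa(K_{\cF}+\Delta)\ge0$, we can choose $\mu$ so that the Iitaka fibration of $K_{\cF_1}+\Delta_1$ is a morphism onto a smooth projective variety.

We make this choice and drop the subscripts. The new pair need not be log canonical. We only use that (1) and (2) still hold, and that the components of $\Delta$ are non-invariant with coefficient at most one.

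\medskip

{\bf Step 2: An effective divisor.}
Let $r$ be the rank of $\cF$, and let $\cT\subset T_{\cF}$ be the subsheaf of vector fields tangent to $\lfloor\Delta\rfloor$. As the components of $\lfloor\Delta\rfloor$ are non-invariant, we have
\[
(\det\cT)^*\simeq\cO_X(K_{\cF}+\lfloor\Delta\rfloor).
\]
By (2), the local sections of $\cT$ are tangent to every component of $a^{-1}(\overline A\setminus A)$. Hence the pull-back $\alpha$ of any invariant one-form on $A$ defines a morphism $\alpha\colon\cT\to\cO_X$.

By (1), and since $dh$ vanishes on $T_{\cF}$, the map $da$ is generically injective on $T_{\cF}$. So we may choose such forms $\alpha_1,\dots,\alpha_r$ which give a basis of $\cT^*$ at the generic point of $X$. Their wedge product is a non-zero section of $\cO_X(K_{\cF}+\lfloor\Delta\rfloor)$. Let $R_0$ be its zero divisor, and set
\[
R=R_0+\{\Delta\}\sim_{\QQ}K_{\cF}+\Delta,\qquad U=X\setminus\Supp R.
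\]
In particular $\kappa(K_{\cF}+\Delta)\ge0$. Let $\phi\colon X\to B$ be the Iitaka fibration.

Let $\partial_1,\dots,\partial_r$ be the rational sections of $T_{\cF}$ defined by $\alpha_j(\partial_i)=1$ if $i=j$ and $\alpha_j(\partial_i)=0$ otherwise. They form a basis of $\cT$ at each codimension one point of $U$. Thus the $\partial_i$ are regular on $U$, and so are the functions $\alpha(\partial_i)$ for every $\alpha$ as above. Since $\CC(B)$ is the fraction field of $H^0(U,\cO_U)$, it follows that
\begin{itemize}
\item $\partial_i$ preserves $\CC(B)$, and so induces a rational vector field $\beta_i$ on $B$;
\item $v_i=da(\partial_i)$ belongs to $\Lie(A)\otimes_{\CC}\CC(B)$.
\end{itemize}

\medskip

{\bf Step 3: Every component of $R$ which dominates $B$ is exceptional for}
\[
\psi=(\phi,h,a)\colon X\to B\times Y\times\overline A.
\]
Let $B^\circ\subset B$ be a dense open set on which all the $\beta_i$ and $v_i$ are regular, and over which $\phi$ is smooth and $(h,a)$ is generically finite on each fibre. Let $X^\circ=\phi^{-1}(B^\circ)$ and consider
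\begin{align*}
\pi&\colon X^\circ\times A\to B^\circ\times A, & \pi(x,c)&=(\phi(x),c),\\
g&\colon X^\circ\times A\to Y\times\overline A, & g(x,c)&=(h(x),a(x)-c).
\end{align*}
Viewing $v_i$ as a vector field along the factor $A$, we have
\[
d\pi(\partial_i+v_i)=\beta_i+v_i\qquad\text{and}\qquad dg(\partial_i+v_i)=0.
\]
Moreover, $\kappa(R|_{X_b})=0$ for very general $b\in B$. So Proposition \ref{p_fixed} applies to $\partial_i+v_i$ and the divisor $(X^\circ\cap\Supp R)\times A$.

Suppose that a component $E$ of $R$ dominates $B$ and is not $\psi$-exceptional. Then $E\times A$ is not $(g,\pi)$-exceptional. By Proposition \ref{p_fixed}, each $\partial_i+v_i$ is logarithmic along $E\times A$, and so each $\partial_i$ is logarithmic along $E$. As $T_{\cF}$ is saturated, the $\partial_i$ are sections of $\cT$ at the generic point of $E$. Since $\det(\alpha_j(\partial_i))=1$, they form a basis of $\cT$ there, and $E\not\subset\Supp R_0$.

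Hence $E$ is a component of $\{\Delta\}$, and so not of $\lfloor\Delta\rfloor$. It follows that, at the generic point of $E$, the sheaf $T_{\cF}=\cT$ is generated by vector fields tangent to $E$. This is a contradiction, because no component of $\Delta$ is invariant.

\medskip

{\bf Step 4: Counting sections.}
Let $\nu\colon X\to\widehat X$ be the birational morphism in the Stein factorisation of $\psi$, and let $\widehat\phi\colon\widehat X\to B$ be the induced morphism. By Step 3, we have $R\le\phi^*G+N$ for an effective Cartier divisor $G$ on $B$ and an effective $\nu$-exceptional integral divisor $N$.

Let $H$ be a Cartier divisor on $X$. Choose an ample Cartier divisor $\widehat H$ on $\widehat X$ such that $\nu^*\widehat H-H$ is linearly equivalent to an effective divisor. For $m$ sufficiently divisible,
\begin{align*}
h^0(X,mR+H)&\le h^0\big(X,\nu^*(m\widehat\phi^*G+\widehat H)+mN\big)\\
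&=h^0\big(B,\widehat\phi_*\cO_{\widehat X}(\widehat H)\otimes\cO_B(mG)\big)=O(m^{\dim B}).
\end{align*}
Thus $\kappa_\sigma(R)\le\dim B=\kappa(R)$, which completes the proof.
\end{proof}

Taking $A=(\CC^*)^n$, we obtain a statement which also applies to varieties without holomorphic one-forms.

\begin{corollary}
Let $\cF$ be a log canonical foliation on a normal projective variety of dimension $n$. Assume that there exist $n$ algebraically independent rational functions whose divisors of zeros and poles are $\cF$-invariant.

Then $\kappa(K_{\cF})=\kappa_\sigma(K_{\cF})\ge0$.
\end{corollary}

\section{The Iitaka fibration}

We now describe the fibres of the Iitaka fibration. By a theorem of Bonnet \cite{Bon06}, the Zariski closure of the leaf through a very general point is the fibre through that point of the map $h$ defined by the rational first integrals. A foliation on a semi-abelian variety is called {\bf linear} if it is spanned by translation invariant vector fields.

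\begin{theorem}\label{t_structure}
In the setting of Theorem \ref{t_abundance}, let $\phi\colon X\dashrightarrow B$ be the Iitaka fibration of $K_{\cF}+\Delta$. Let $x\in X$ be a very general point, and let $F$ be the irreducible component through $x$ of the fibre of $(\phi,h)\colon X\dashrightarrow B\times Y$.

Then $F$ is birational to a semi-abelian variety which is isogenous to a subgroup of $A$. If $\kappa(K_{\cF}+\Delta)=0$, then $\cF$ induces a linear foliation on this semi-abelian variety.
\end{theorem}

\begin{proof}
We keep the model and the notation of the proof of Theorem \ref{t_abundance}. Shrink $B^\circ$ so that it misses the images of the components of $R$ which do not dominate $B$. On $Z=B^\circ\times Y\times A$, the vector fields $\delta_i=\beta_i+v_i$ are regular and invariant under translation by $A$. We call a closed subset of $Z$ {\it invariant} if it is preserved by their local flows.

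Let $X'=\psi(X)\cap Z$, and let $\rho\colon X''\to X'$ be the finite morphism from the preimage $X''$ of $Z$ in $\widehat X$. By Step 3, the $\partial_i$ are regular in codimension one on the normal variety $X''$, so they are regular on $X''$. Their local flows cover those of the $\delta_i$. Hence $X'$ is invariant, and so is the image $Q\subsetneq X'$ of the locus where $\rho$ is not \'etale.

Write $\psi(x)=(b,y,c)\in X'\setminus Q$, and let $\Gamma=\psi(h^{-1}(y))\cap Z$ be the fibre of $X'$ over $y$. It is irreducible and invariant. The $\partial_i$ span $T_{\cF}$ near $x$, and the leaf through $x$ is Zariski dense in $h^{-1}(y)$. So $\Gamma$ is the smallest invariant closed subset containing $(b,y,c)$.

We now use a standard argument from differential Galois theory. For $e\in A$, the translate $\Gamma+e$ is the smallest invariant closed subset containing $(b,y,c+e)$. If this point lies in $\Gamma$, then $\Gamma+e\subset\Gamma$, and so $\Gamma+e=\Gamma$. This has two consequences. First, the fibre $\Gamma_b$ of $\Gamma$ over $b$ is the coset $c+A_0$, where $A_0\subset A$ is the stabiliser of $\Gamma$. Second, every invariant closed subset which meets $\Gamma_b$ contains $\Gamma$. In particular, $Q\cap\Gamma_b=\emptyset$.

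Therefore $\rho^{-1}(\Gamma_b)\to c+A_0$ is finite and \'etale. Each connected component of $\rho^{-1}(\Gamma_b)$ is then a semi-abelian variety isogenous to the identity component of $A_0$. Since $\nu$ is an isomorphism near $x$, the variety $F$ is birational to one of these components.

If $B$ is a point, then $\Gamma=c+A_0$ and the $\delta_i=v_i$ are translation invariant vector fields tangent to it. Their lifts $\partial_i$ under an isogeny are translation invariant as well.
\end{proof}

\begin{corollary}\label{c_dense}
Let $(\cF,\Delta)$ be a log canonical foliated pair on a normal projective variety $X$ of maximal Albanese dimension. Assume that every rational first integral of $\cF$ is constant.

Then a very general fibre of the Iitaka fibration of $K_{\cF}+\Delta$ is birational to an abelian variety, and $\kappa(K_{\cF}+\Delta)\ge\kappa(X)$. If $\kappa(K_{\cF}+\Delta)=0$, then $\cF$ is birational to a linear foliation on an abelian variety.
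\end{corollary}

\begin{proof}
Apply Theorem \ref{t_structure}, with $Y$ a point and $A$ an abelian variety. For the inequality, easy addition on a smooth model gives
\[
\kappa(X)\le\kappa(F)+\dim B=\kappa(K_{\cF}+\Delta).\qedhere
\]
\end{proof}

The assumption on first integrals is needed for the inequality, as shown by a projection of a product of two curves of genus at least two.

\section{Albanese fibres of dimension one}

The example below is obtained from Serre's ruled surface and the universal connection on the Poincar\'e bundle of an elliptic curve.

\begin{proof}[Proof of Theorem \ref{t_main3}]
Let $C$ be an elliptic curve, and let $q\colon S_0\to C$ be the ruled surface associated to the non-split extension of $\cO_C$ by $\cO_C$. It has a section $\sigma$ such that $\cO_\sigma(\sigma)\simeq\cO_\sigma$ and $h^0(S_0,m\sigma)=1$ for all $m\ge0$ \cite[Chapter VI, \S 3]{Har70}. So $\sigma$ is nef, $\kappa(\sigma)=0$ and $\kappa_\sigma(\sigma)=1$. Since $h^0(S_0,\sigma)=1$, the connecting map
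\begin{equation}\label{e_connecting}
H^0(\sigma,\cO_\sigma(\sigma))\to H^1(S_0,\cO_{S_0})
\end{equation}
is an isomorphism of one-dimensional vector spaces.

Let $z,z'$ be flat coordinates on $C\times C$ and let $\mathcal P$ be the Poincar\'e bundle. Its first Chern class is a non-zero multiple of $dz\wedge d\bar z'+dz'\wedge d\bar z$. The contraction of this class with $\partial_z$ is therefore the pull-back of a non-zero element of $H^1(C,\cO_C)$ by the second projection.

Let $\mathcal L=(\mathrm{id}\times q)^*\mathcal P$, with transition functions $g_{ij}$ on an affine cover of $C\times S_0$. By the above, the class of the cocycle $\partial_zg_{ij}/g_{ij}$ is the pull-back of a non-zero element of $H^1(S_0,\cO_{S_0})$. This element is the image under \eqref{e_connecting} of a nowhere vanishing section. Hence, after refining the cover, we may write
\[
\frac{\partial_zg_{ij}}{g_{ij}}=\frac{u_i}{s_i}-\frac{u_j}{s_j},
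\]
where $s_i$ is a local equation of $\sigma$ on $S_0$, and $u_i$ is a regular function with no zeros on $\{s_i=0\}$.

Let $S$ be a smooth projective variety of dimension $n-2$ and of maximal Albanese dimension, with a surjective morphism to $S_0$. For instance, take a smooth variety which is generically finite over both $S_0\times\mathbb P^{n-4}$ and an abelian variety of dimension $n-2$. We pull back all the data to $C\times S$ and let
\[
X=\mathbb P(\cO\oplus\mathcal L)\to C\times S.
\]
Then $X$ has dimension $n$ and its Albanese image has dimension $n-1$.

Let $y_i=g_{ij}y_j$ be affine fibre coordinates. The vector fields $\partial_z+(u_i/s_i)\,y_i\partial_{y_i}$ glue to a rational vector field on $X$. Let $\cF$ be the foliation it defines. The regular vector field
\[
v_i=s_i\partial_z+u_iy_i\partial_{y_i}
\]
vanishes exactly where $s_i=0$ and $y_i\in\{0,\infty\}$, which is a set of codimension two. So $v_i$ is a local generator of $T_{\cF}$, and $K_{\cF}$ is the pull-back of $\sigma$. In particular, $K_{\cF}$ is nef, $\kappa(K_{\cF})=0$ and $\kappa_\sigma(K_{\cF})=1$.

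It remains to check the singularities. The foliation is canonical where it is smooth \cite[Lemma 5.9]{Dru21}. At a singular point, the linear part of $v_i$ has the non-zero eigenvalue $\pm u_i$. A vector field with non-nilpotent linear part is log canonical \cite[Fact I.ii.4]{MP13}. Moreover, the first integral $s_i$ vanishes along every divisor $E$ over $X$ whose centre lies in the singular locus of $\cF$. Thus $E$ is invariant, and its discrepancy is at least $-\epsilon(E)=0$. Hence $\cF$ is canonical.
\end{proof}

In this example, $K_{\cF}$ is trivial on the fibres of $X\to C\times S$. For ordinary log canonical pairs, relative abundance over a variety of maximal Albanese dimension implies abundance \cite[Theorem 1.1]{Hu16}, so that result does not extend to foliations. The example also shows that, in Theorem \ref{t_abundance}, it is not enough to assume that $da$ is generically injective on $T_{\cF}$.

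\end{document}
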